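\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{subsection}
\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{Theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\setlist[enumerate]{label=$\mathrm{(\alph*)}$,leftmargin=8mm,itemsep=1mm}
\def\bbC{\mathbb C}\def\bbZ{\mathbb Z}\def\bbN{\mathbb N}
\def\bbT{\mathbb T}\def\bbD{\mathbb D}
\def\calA{\mathcal A}\def\calU{\mathcal U}\def\calL{\mathcal L}
\def\scrO{\mathscr O}\def\scrT{\mathscr T}\def\scrH{\mathscr H}
\def\scrP{\mathscr P}\def\scrX{\mathscr X}
\def\frakL{\mathfrak L}\def\frakM{\mathfrak M}\def\frakS{\mathfrak S}
\def\bfc{\mathbf c}\def\bfK{\mathbf K}\def\W{\mathrm W}
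\def\dQ{\underline Q}\def\dI{\underline I}\def\dE{\underline E}
\def\dg{\underline{\mathfrak g}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\eu}{eu}\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\rad}{rad}\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Sing}{SS}\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title{Category $\scrO$ of Coulomb branches with symmetrizers in Kac--Moody types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Varagnolo and Vasserot described the integral category $\scrO$ of truncated shifted affine quantum groups of finite type by means of quiver Hecke algebras. We treat the K-theoretic Coulomb branches of all symmetrizable generalized Cartan matrices, with arbitrary flavour parameters. The category $\scrO$ is again a module category over a quiver Hecke algebra, and the unfolded Kac--Moody algebra acts on its Grothendieck group. The simple modules correspond to the irreducible components of an explicit Lagrangian in a quiver variety, and their characters are given by dual canonical bases. The embedding into a tensor product of fundamental modules, and the surjectivity of the map from the quantum group, hold for all framings exactly when no pair $c_{ij},c_{ji}$ has both entries $\leqslant-2$.
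\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Presentation}

Let $\bfc=(c_{ij})$ be a symmetrizable generalized Cartan matrix. Nakajima and Weekes \cite{NW23} attached to $\bfc$ a family of Coulomb branches with symmetrizers. For $\bfc$ of finite type, Varagnolo and Vasserot \cite{VV25} showed that the quantized K-theoretic analogues are quotients of the shifted affine quantum groups of \cite{FT19}. Their main theorem identifies the integral category $\scrO$ of such a quotient with a module category over a QH algebra (=quiver Hecke algebra). It also realizes the Grothendieck group inside a tensor product of fundamental modules of the unfolded Lie algebra $\dg$, compatibly with canonical bases. The $\dg$-module which occurs is not determined there.

More is now known in finite types and in symmetric types. In finite types, \cite{VV26b} computes the crystal of this module by a recursion, and realizes it on the components of a Lagrangian in a quiver variety. For types $ADE$ see also \cite{KTWWY19}, \cite{G21} and \cite{KLLPW26}. For symmetric quivers, the relation with weighted QH algebras and the Lie algebra action are in \cite{W16} and \cite{KWWY24}, in the homological setting, and the relation with quiver varieties is in \cite{W14}. In this case the list of highest weights is part of the Hikita--Nakajima conjecture, on which see \cite{O26} and \cite{VV26a}. Lagrangian loci like ours, and microlocal modules attached to them, also appear in \cite{VV26a}. We claim no novelty for the classification of the simple modules in finite or in symmetric types.

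In this paper $\bfc$ is arbitrary and the parameters need not be integral. The picture depends on the condition
\begin{equation}\label{star}\tag{$*$}
c_{ij}\geqslant-1\ \text{ or }\ c_{ji}\geqslant-1,\qquad\text{for all }i\neq j.
\end{equation}
It holds in all finite types and in all affine types but $A_1^{(1)}$. Under \eqref{star} the spectral parameters can be ordered along a line, so that the complexes which control the category $\scrO$ are those of Lusztig. We prove that the theorem of \cite{VV25} extends to these matrices, which include the non symmetric toroidal case, and that it is false as stated for every other one.

When \eqref{star} fails, each edge compares the parameters at its two ends by its own rule. These rules do not come from a common order, and in general they do not come from a torus action either. The singular supports then contain non nilpotent modules of the preprojective algebra. We still obtain a complete description, by means of two arguments.
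\begin{itemize}[leftmargin=8mm]
\item We cut the Lagrangian into smooth pieces and prove that each piece is connected. This adapts to filtered modules the diagonal argument of \cite{N01} and the compactification of McGerty and Nevins \cite{MN18}.
\item We replace each edge by a long chain, so that our complexes become restrictions of Lusztig's complexes to an open set. The main point is that a simple Lusztig sheaf which is non zero on this open set has its Kashiwara--Saito component there. Subdivision and contraction of edges were used for other purposes in \cite{MT21} and \cite{Li23}.
\end{itemize}

There are three limits to our results. The quantum parameter is not a root of unity. The Lie algebra action is built on the Grothendieck group, and we do not lift it to the category. When \eqref{star} fails, the theorem concerns the Coulomb branch algebra and not the smaller algebra generated by the Drinfeld currents.

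\subsection{Plan of the paper}

Section 2 attaches QH algebras to quivers whose arrows carry monotone maps $\bbZ\to\bbZ$. Section 3 classifies their simple modules. To each dimension vector $\beta$ it attaches a closed Lagrangian $\frakL_\beta$ in a Nakajima variety, which is a disjoint union of subsets $\frakL_\gamma$ defined by rank conditions. Section 4 introduces the Coulomb branch algebra $\calA_\alpha^\rho$, the truncated shifted affine quantum group $\calU_\alpha^\rho\subset\calA_\alpha^\rho$, the category $\scrO^\rho$ and the unfolded quiver. Here $\rho$ consists of the framing parameters and of one mass for each edge. The quantum groups correspond to a particular choice of masses, called standard. Section 5 deals with the Grothendieck group. Theorems \ref{thm:simple}, \ref{thm:loc}, \ref{thm:action} and \ref{thm:sharp} give the following.

\begin{Theorem*}
Let $\bfc$ be any symmetrizable generalized Cartan matrix and $\rho$ any parameter.
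\begin{enumerate}
\item We have $\scrO^\rho=\bigoplus_\beta\scrO^\rho_\beta$, where $\beta$ runs over the dimension vectors of the unfolded quiver, and $\scrO_\beta^\rho$ is equivalent to the category of nilpotent modules over the QH algebra $\scrT_\beta$.
\item The simple objects of $\scrO_\beta^\rho$ are classified by their highest weights, which are the $\gamma$ such that $\frakL_\gamma\neq\emptyset$. The closures of these sets are the irreducible components of $\frakL_\beta$. The characteristic cycle gives an isomorphism $K(\scrO_\beta^\rho)^\vee\cong H_{\mathrm{top}}(\frakL_\beta)$. The character of each simple object is given by a dual canonical basis element of a simply laced Kac--Moody algebra.
\item The unfolded Kac--Moody algebra $\dg$ acts integrably on $K(\scrO^\rho)$, by explicit operators on characters.
\item For the standard masses the following are equivalent:
\begin{enumerate}[label=$\mathrm{(\roman*)}$]
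\item $\bfc$ satisfies \eqref{star},
\item $\calU_\alpha^\rho=\calA_\alpha^\rho$ for all $\alpha$ and all framings,
\item for all framings, $K(\scrO^\rho)^\vee$ embeds into the tensor product of the fundamental $\dg$-modules given by the framing.
\end{enumerate}
If they hold, then $K(\scrO^\rho)^\vee$ is an explicit union of generalized Demazure modules, and the basis dual to the simple objects is a subset of the canonical basis of the tensor product.
\end{enumerate}
\end{Theorem*}

\subsection{Notation}

We work over $\bbC$. We write $K(\mathcal C)$ for the complexified Grothendieck group, $H_\bullet$ for Borel--Moore homology, $\Sing$ for the singular support and $M^\vee$ for the graded dual. A simple perverse sheaf $\scrP$ \emph{occurs} in a semisimple complex $\calL$ if a shift of $\scrP$ is a summand of $\calL$, and $[\calL:\scrP]$ is its total multiplicity.

\section{Quiver Hecke algebras}

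\subsection{Weighted quivers and their QH algebras}\label{sec:weighted}

\begin{Definition}
A \emph{weighted quiver} is a locally finite quiver $\dQ$ without loops, with vertex set $\dI\sqcup\{\infty\}$ and arrow set $\dE$, such that no arrow ends at $\infty$, together with
\begin{enumerate}
\item a positive integer $n_a$ for each vertex $a$, with $n_\infty=1$,
\item a non decreasing map $\phi_h:\bbZ\to\bbZ$ for each arrow $h:a\to b$, such that $\phi_h(k+n_a)=\phi_h(k)+n_b$.
\end{enumerate}
\end{Definition}

Let $H$ be the set of arrows of the double quiver, and $\bar h$ the arrow opposite to $h$. Let $\epsilon(h)=1$ if $h\in\dE$ and $\epsilon(h)=-1$ else. For $h\in\dE$ set $\phi_{\bar h}(l)=\max\{k\,;\,\phi_h(k)<l\}$. This map also satisfies (b), and
\begin{equation}\label{dual}
l\leqslant\phi_h(k)\iff k>\phi_{\bar h}(l),\qquad h\in H.
\end{equation}
In particular $\phi_{\bar h}\phi_h(k)<k$.

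Fix $\beta\in\bbN\dI$, vector spaces $V_a$ of dimension $\beta_a$, and $V_\infty=\bbC v_\infty$. Set
$$G=\prod_{a\in\dI}GL(V_a),\qquad N=\bigoplus_{h:a\to b\text{ in }\dE}\Hom(V_a,V_b),\qquad T^*N=\bigoplus_{h:a\to b\text{ in }H}\Hom(V_a,V_b).$$
A \emph{flag} $F$ is a family of increasing filtrations $(F_a^k)_{k\in\bbZ}$ of the spaces $V_a$, going from $0$ to $V_a$, with $F_\infty^{-1}=0$ and $F_\infty^0=V_\infty$. A point $x$ of $N$ or of $T^*N$ is \emph{compatible} with $F$ if
$$x_h(F_a^k)\subset F_b^{\phi_h(k)}\quad\text{for all }h:a\to b\text{ and }k\in\bbZ.$$
Let $N^F\subset N$ and $M^F\subset T^*N$ be the spaces of compatible points. By \eqref{dual} we have $M^F=N^F\oplus(N^F)^\perp$.

Fix a basis $(v_r)_{r\in J}$ of $\bigoplus_{a\in\dI}V_a$ with $v_r\in V_{a_r}$, and set $a_\infty=\infty$. Let $T\subset G$ be the diagonal torus and $\W$ the Weyl group. A tuple $\gamma\in\bbZ^J$ is always extended by $\gamma_\infty=0$. It defines the flag $F_\gamma$ whose $k$th step is spanned by the $v_r$ with $\gamma_r\leqslant k$. Let $P_\gamma\subset G$ and $\W_\gamma\subset\W$ be the stabilizers, and $N^\gamma=N^{F_\gamma}$. There are only finitely many pairs $(P_\gamma,N^\gamma)$.

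A \emph{weight} is a $\W$-orbit of tuples, i.e., a multiset of points $(a_r,\gamma_r)$ in $\dI\times\bbZ$. We use the same letter for a tuple and its weight. The weights label the $G$-orbits of flags. We write $\eta\leqslant\gamma$ if $\dim F_{\eta,a}^k\geqslant\dim F_{\gamma,a}^k$ for all $a,k$. We say that $\gamma$, or a flag of weight $\gamma$, is \emph{$K$-bounded} if $\gamma_r\leqslant Kn_{a_r}$ for all $r\in J$.

Let $\scrX_\gamma=G\times_{P_\gamma}N^\gamma$, let $\pi_\gamma:\scrX_\gamma\to N$ be the projection, and set $\calL_\gamma=(\pi_\gamma)_*\bbC[\dim\scrX_\gamma]$. We consider the convolution algebra
$$\widetilde\scrT_\beta=\bigoplus_{\gamma,\eta}\widetilde\scrT(\gamma,\eta),\qquad
\widetilde\scrT(\gamma,\eta)=H_\bullet^G(\scrX_\gamma\times_N\scrX_\eta)=\Ext^\bullet_G(\calL_\eta,\calL_\gamma),$$
with its idempotents $1_\gamma$. A module $M=\bigoplus_\gamma M_\gamma$, where $M_\gamma=1_\gamma M$, is \emph{nilpotent} if it is finitely generated and killed by a power of the augmentation ideal of $H_G^\bullet$. Its \emph{character} is the function $\gamma\mapsto\dim M_\gamma$.

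Let $\Per_\beta$ be the finite set of the simple perverse sheaves which occur in some $\calL_\gamma$. The algebra $\widetilde\scrT_\beta$ is Morita equivalent to the Ext-algebra of their sum, which is finite over $H_G^\bullet$. So, as in \cite[\S8.6]{CG97}, the nilpotent modules have finite length, and the simple ones are the modules $L(\scrP)$ with $\scrP\in\Per_\beta$, where
\begin{equation}\label{mult}
\dim L(\scrP)_\gamma=[\calL_\gamma:\scrP].
\end{equation}

Next, we define the analogue of the steadied quotients of \cite{W19}. Given $\gamma$ and $r,s\in J\sqcup\{\infty\}$, we say that $r$ \emph{dominates} $s$ if either $a_r=a_s$ and $\gamma_s\leqslant\gamma_r$, or $\gamma_s\leqslant\phi_h(\gamma_r)$ for some $h:a_r\to a_s$ in $H$.

\begin{Definition}
A weight is \emph{steady} if each index can be reached from $\infty$ by a chain of dominations. The QH algebra $\scrT_\beta$ is the quotient of $\widetilde\scrT_\beta$ by the idempotents $1_\gamma$ with $\gamma$ unsteady.
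\end{Definition}

\begin{Lemma}\label{lem:steady}\hfill
\begin{enumerate}
\item There is an integer $K_0$ such that all steady weights are $K_0$-bounded.
\item If $\gamma$ is unsteady, then there are weights $\eta\geqslant\gamma$ with $\sum_r\eta_r$ arbitrarily large and $\calL_\eta\cong\calL_\gamma$.
\item A $\widetilde\scrT_\beta$-module $M$ descends to $\scrT_\beta$ if and only if $\sum_r\gamma_r$ is bounded above on $\{\gamma\,;\,M_\gamma\neq0\}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (a) holds because the chains can be taken of length at most $\sharp J$. For (b), let $U$ be the set of the indices which cannot be reached. No index outside $U$ dominates an index in $U$. So, by \eqref{dual} and periodicity, adding $n_{a_r}$ to $\gamma_r$ for all $r\in U$ changes neither $P_\gamma$, nor $N^\gamma$, nor $U$. Part (c) follows from (a) and (b).
\end{proof}

\subsection{The polynomial representation}\label{sec:poly}

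Let $S$ be either $H_T^\bullet=\bbC[t_r\,;\,r\in J]$ or its completion at $0$. The \emph{roots} are the $t_r-t_s$ with $r\neq s$ and $a_r=a_s$. Set $S_\gamma=S^{\W_\gamma}$. For $\xi=w\eta$ with $w\in\W$, let $\sigma_\xi:S_\eta\to S$ be the restriction of $w$. These ring homomorphisms are distinct, hence linearly independent. Let $\eu(\gamma,\xi)$ be the product of the $T$-weights of $N^\xi/(N^\xi\cap N^\gamma)$. It is prime to the roots because $\dQ$ has no loops. Set
$$\Delta(\gamma,\xi)=\prod_{a_r=a_s,\ \xi_r>\xi_s,\ \gamma_r\leqslant\gamma_s}(t_r-t_s).$$
This is the Euler class of the tangent space at $F_\xi$ to the orbit $P_\gamma F_\xi$. We define $\scrH(\gamma,\eta)$ to be the set of all maps $X:S_\eta\to S_\gamma$ of the form
$$X=\sum_{\xi\in\W\eta}X_\xi\,\sigma_\xi,\qquad X_\xi\in\eu(\gamma,\xi)\cdot S[\text{roots}^{-1}].$$
We write $\widehat S$ and $\widehat\scrH(\gamma,\eta)$ when we mean the completed version. Let $\|\cdot\|$ be the Euclidean norm on $\bbZ^J$.

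\begin{Lemma}\label{lem:lead}
Let $\scrH'$ be a subgroup of $\scrH(\gamma,\eta)$. Assume that for each $\xi\in\W\eta$ and $f\in S^{\W_\gamma\cap\W_\xi}$ it contains an element $X$ such that $X_\xi=f\eu(\gamma,\xi)/\Delta(\gamma,\xi)$, and $X_{\xi'}=0$ unless $\xi'\in\W_\gamma\xi$ or $\|\xi'-\gamma\|<\|\xi-\gamma\|$. Then $\scrH'=\scrH(\gamma,\eta)$.
\end{Lemma}

\begin{proof}
Let $X\in\scrH(\gamma,\eta)$ be non zero, and choose $\xi$ in its support with $\|\xi-\gamma\|$ maximal. Since $X$ takes values in $S_\gamma$, we have $X_{w\xi}=w(X_\xi)$ for $w\in\W_\gamma$. By induction it is therefore enough to prove that $\Delta(\gamma,\xi)X_\xi\in S$.

Set $p=\sum_r\eta_rt_r$ and $p_\xi=\sigma_\xi(p)=\sum_r\xi_rt_r$. Extend $X$ to an $S$-linear map $S\otimes S_\eta\to S$. Apply it to the product of the elements $1\otimes p-p_{\xi'}\otimes1$ over all $\xi'\neq\xi$ in the support. We get
$$X_\xi\prod_{\xi'}(p_\xi-p_{\xi'})\in S.$$
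The factor $p_\xi-p_{\xi'}$ is proportional to the root $t_r-t_s$ only if $\xi'=(rs)\xi$. In that case $\xi_r\neq\xi_s$ and
$$2(\xi_r-\xi_s)(\gamma_r-\gamma_s)=\|\xi'-\gamma\|^2-\|\xi-\gamma\|^2\leqslant0.$$
Thus the poles of $X_\xi$ are simple and divide $\Delta(\gamma,\xi)$.
\end{proof}

For $\xi,\xi'\in\W\eta$ we write $\xi'\preceq_\gamma\xi$ if, for all $a,k,l$, we have
\begin{equation}\label{bruhat}
\sharp\{s\,;\,a_s=a,\ \gamma_s\leqslant k,\ \xi'_s\leqslant l\}\geqslant\sharp\{s\,;\,a_s=a,\ \gamma_s\leqslant k,\ \xi_s\leqslant l\}.
\end{equation}
This holds if $F_{\xi'}$ is in the closure of $P_\gamma F_\xi$. By summation by parts, it implies that $\xi'\in\W_\gamma\xi$ or $\|\xi'-\gamma\|<\|\xi-\gamma\|$.

\begin{Proposition}\label{prop:poly}
The convolution action on $\bigoplus_\gamma H_\bullet^G(\pi_\gamma^{-1}(0))=\bigoplus_\gamma S_\gamma$ identifies $\widetilde\scrT(\gamma,\eta)$ with $\scrH(\gamma,\eta)$, and its completion with $\widehat\scrH(\gamma,\eta)$.
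\end{Proposition}

\begin{proof}
We have $\widetilde\scrT(\gamma,\eta)=H_\bullet^{P_\gamma}(Y)\subset H_\bullet^T(Y)$, where $Y$ is the set of pairs $(F,x)$ with $F$ of weight $\eta$ and $x\in N^\gamma\cap N^F$. It is a vector bundle over each $P_\gamma$-orbit of flags. After inverting the roots, each class is a combination $\sum_\xi c_\xi[N^\gamma\cap N^\xi]$ of the fibers over the $T$-fixed flags. Such a class acts by $\sum_\xi c_\xi\eu(\gamma,\xi)\sigma_\xi$, which lies in $\scrH(\gamma,\eta)$. The orbits give a filtration of $H_\bullet^{P_\gamma}(Y)$ with quotients $S^{\W_\gamma\cap\W_\xi}$. An element $f$ of this quotient lifts to a class supported over the closure of $P_\gamma F_\xi$, for which $c_\xi=f/\Delta(\gamma,\xi)$. Hence the action is faithful, and Lemma \ref{lem:lead} gives both claims.
\end{proof}

\section{Lagrangian varieties and simple modules}

\subsection{The Lagrangian variety}

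We keep $\dQ$ and $\beta$. A \emph{module} is a point $x\in T^*N$ at which the moment map
$$\mu(x)_a=\sum_{h:a\to b}\epsilon(h)\,x_{\bar h}x_h$$
vanishes for all $a\in\dI$. Taking traces, it also vanishes for $a=\infty$. A module is \emph{stable} if it is generated by $v_\infty$. The group $G$ acts freely on the stable modules, and the quotient is the Nakajima variety $\frakM_\beta$, of dimension $2(\dim N-\dim G)$.

Let $\Lambda_\gamma$ be the set of the modules which are compatible with some flag of weight $\gamma$. It is closed, and so is $\Lambda=\bigcup_\gamma\Lambda_\gamma$. Since $M^F=N^F\oplus(N^F)^\perp$, the pairs $(F,x)$ with $x$ a module compatible with $F$ are the covectors killed by the codifferential of $\pi_\gamma$. Hence \cite[prop.~5.4.4]{KSc90} yields
\begin{equation}\label{SS}
\Sing(\calL_\gamma)\subset\Lambda_\gamma.
\end{equation}

The \emph{level} of a path $h_m\cdots h_1$ starting at $\infty$ is the integer $\phi_{h_m}\cdots\phi_{h_1}(0)$. Let $F(x)_a^k$ be the span of the vectors $x_{h_m}\cdots x_{h_1}v_\infty$ over all paths from $\infty$ to $a$ of level $\leqslant k$. The filtration $F(x)$ is contained in each flag compatible with $x$. If $x\in\Lambda$ is stable, then $F(x)$ is itself a compatible flag. Let $\Lambda_\gamma^\circ$ be the set of the stable $x\in\Lambda$ such that $F(x)$ has weight $\gamma$. It is open in $\Lambda_\gamma$, and
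\begin{equation}\label{order}
\Lambda_\gamma^\circ\cap\Lambda_\eta\neq\emptyset\ \Rightarrow\ \eta\leqslant\gamma.
\end{equation}
We set
$$\frakL_\gamma=\Lambda_\gamma^\circ/G,\qquad\frakL_\beta=\bigsqcup_\gamma\frakL_\gamma.$$
Thus $\frakL_\beta$ is the closed subvariety of $\frakM_\beta$ given by the stable points of $\Lambda$.

\begin{Lemma}\label{lem:smooth}
Let $F=F_\gamma$, let $\mathfrak n$ be the nilradical of $\Lie P_\gamma$, and set $X=\{x\in\Lambda_\gamma^\circ\,;\,F(x)=F\}$. The map $\mu:M^F\to\mathfrak n$ is a submersion along $X$. So $X$ is smooth of pure dimension $\dim N-\dim\mathfrak n$, and $\Lambda_\gamma^\circ=G\times_{P_\gamma}X$ is smooth of pure dimension $\dim N$.
\end{Lemma}

\begin{proof}
We have $\mu(M^F)\subset\mathfrak n$ because $\phi_{\bar h}\phi_h(k)<k$, and $X$ is open in the zero fiber. Let $u\in\Lie G$ be orthogonal to $d\mu_x(M^F)$ for the trace form, with $x\in X$. Since $M^F$ is Lagrangian, we have $[u,x]\in M^F$. Further $uv_\infty=0$ and $ux_h=x_hu+[u,x]_h$. By induction on the length of a path, $u$ preserves $F(x)=F$. Hence $u$ is orthogonal to $\mathfrak n$.
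\end{proof}

\subsection{Irreducibility}

\begin{Proposition}\label{prop:irr}
The variety $\Lambda_\gamma^\circ$ is empty or irreducible.
\end{Proposition}

\begin{proof}
We keep the notation of Lemma \ref{lem:smooth}, and we prove that $X$ is connected.

\emph{Step 1: a compactification.} Consider the finite acyclic quiver whose representations $Y$ are as follows. There is a space $Y_{n,a}^k$ for each $n\in\{0,1,2\}$, each $a\in\dI\sqcup\{\infty\}$ and each jump $k$ of $F_a$. For any other integer $k$, the symbol $Y_{n,a}^k$ denotes the space at the largest jump $\leqslant k$, or $0$ if there is none. There are maps $\iota$ from each jump to the next one and, for each jump $k$, maps
$$\tau:Y_{n,a}^k\to Y_{n+1,a}^k,\qquad y_h:Y_{n,a}^k\to Y_{n+1,b}^{\phi_h(k)}\qquad(n=0,1,\ h:a\to b\text{ in }H).$$
We view $Y_{n,a}$ as a direct system indexed by $\bbZ$, we write $\iota$ for all its transition maps, and we use $\iota$ to extend $\tau$ and $y_h$ to all $k$. Each $x\in X$ gives a representation $R(x)$ with $Y_{n,a}^k=F_a^k$, $\tau=\mathrm{id}$ and $y_h=x_h$. It satisfies the relations
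\begin{equation}\label{rel}
\iota\tau=\tau\iota,\qquad\iota y_h=y_h\iota,\qquad\tau y_h=y_h\tau,\qquad
\sum_{h:a\to b}\epsilon(h)\,\iota y_{\bar h}y_h=0\ \text{ in }\Hom(Y_{0,a}^k,Y_{2,a}^{k-1}).
\end{equation}

Let $\dim Y_n$ be the total dimension of the $n$th layer. Set $D=\dim R(x)_2$ and
$$\theta(Y)=(D+1)(\dim Y_2-\dim Y_0)+\dim Y_2-D\dim Y_{2,\infty}^0.$$
Then $\theta(R(x))=0$. We claim that $\theta(Y')>0$ in the following two cases:
\begin{enumerate}[label=$\mathrm{(\arabic*)}$]
\item $Y'\neq0$ vanishes at $\infty$ and $\tau$ is injective on $Y'$,
\item $Y'$ is a proper non zero subrepresentation of $R(x)$.
\end{enumerate}
The first case is clear. In the second one we have $Y'_0\subset Y'_1\subset Y'_2$, and the claim is clear if $Y'_0\neq Y'_2$. If the three layers are equal, then they do not contain $v_\infty$ because $F(x)=F$, and we are in case (1).

The dimension vector of $R(x)$ has an entry equal to $1$. So we may perturb $\theta$ in such a way that it still vanishes on this vector, keeps its strict signs on the smaller ones, and vanishes on no smaller non zero one. By \cite{K94}, the $\theta$-stable representations of this dimension have a projective moduli space $\mathcal M$ with a universal family. By (2) we get a morphism $R:X\to\mathcal M$. Its fibers are the $P_\gamma$-orbits, which are free. Hence, for each connected component $X'$ of $X$, the closure $\overline X{}'$ of $R(X')$ is irreducible of dimension $d=\dim N-\dim G$. The relations \eqref{rel} hold on $\overline X{}'$.

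\emph{Step 2: a complex.} Let $\Hom$ denote the morphisms of direct systems. For any direct system $Z$ we have $\Hom(F_a,Z)=\bigoplus_{a_r=a}Z^{\gamma_r}$. So, as $Y$ runs over $\overline X{}'$, the spaces
$$C^0=\bigoplus_a\Hom(F_a,Y_{0,a}),\qquad C^1=\bigoplus_{h:a\to b}\Hom(F_a,Y_{1,b}^{\phi_h(\bullet)}),\qquad C^2=\bigoplus_a\Hom(F_a,Y_{2,a}^{\bullet-1})$$
form vector bundles of ranks $\dim P_\gamma+1$, $\dim N$ and $\dim\mathfrak n$. Fix any $x\in X$, and define $d^0:C^0\to C^1$ and $d^1:C^1\to C^2$ by
$$(d^0u)_h=y_hu-\tau ux_h,\qquad(d^1s)_a=\sum_{h:a\to b}\epsilon(h)\,\iota\,(y_{\bar h}s_h+\tau s_{\bar h}x_h).$$
The relations \eqref{rel} and $\mu(x)=0$ give $d^1d^0=0$. The map $u\mapsto(u,\tau u,\tau^2u)$ identifies the kernel of $d^0$ at $Y$ with $\Hom(R(x),Y)$. By stability it is non zero if and only if $Y=R(x)$.

We claim that $d^1$ is surjective at each $Y$. A linear form on $C^2$ is the same as a morphism of direct systems $g:Y_2\to V/F$, the pairing with $c\in C^2$ being $\sum_rv_r^*(gc(v_r))$. Take $h:a\to b$, an index $r$ with $a_r=a$, and $z\in Y_{1,b}^{\phi_h(\gamma_r)}$. Let $s\in C^1$ be the element whose only non zero value on the basis is $s_h(v_r)=z$. The pairing of $g$ with $d^1s$ is
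$$\epsilon(h)\,v_r^*\big(gy_{\bar h}z-x_{\bar h}g\tau z\big).$$
By \eqref{dual}, for each $l$ the forms $v_r^*$ with $l\leqslant\phi_h(\gamma_r)$ are coordinates on $V_a/F_a^{\phi_{\bar h}(l)}$. So, if $g$ kills the image of $d^1$, then $gy_h=x_hg\tau$ for all $h\in H$. The kernels of the maps $g\tau^{2-n}$ on $Y_n$ then form a subrepresentation of $Y$. If $g\neq0$, the quotient is as in (1). This is absurd, because $\theta\leqslant0$ on the quotients of $Y$.

\emph{Step 3: conclusion.} The kernel of $d^1$ is a vector bundle of rank $\operatorname{rk}C^0+d-1$. The map $d^0:C^0\to\operatorname{Ker}d^1$ fails to be injective exactly on $\overline X{}'\cap\{R(x)\}$. By the Thom--Porteous formula \cite[thm.~14.4]{F98}, the number
$$\int_{\overline X{}'}c_d(C^1-C^0-C^2)$$
is positive if $R(x)\in\overline X{}'$ and is zero else. This number does not depend on $x$, and we may take $x\in X'$. So $R(X)\subset\overline X{}'$ for each $X'$. Two distinct components of $X$ would give disjoint dense constructible subsets of the same irreducible variety. Hence $X$ is connected.
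\end{proof}

\begin{Lemma}\label{lem:one}
Assume that $\Lambda_\gamma^\circ\neq\emptyset$. Exactly one simple perverse sheaf $\scrP_\gamma$ occurring in $\calL_\gamma$ has $\Lambda_\gamma^\circ$ in its singular support. It occurs once and without shift, and the closure of $\Lambda_\gamma^\circ$ has multiplicity one in its characteristic cycle.
\end{Lemma}

\begin{proof}
Let $x=(x',x'')\in N\times N^*$ be a general point of $\Lambda_\gamma^\circ$. The only flag of weight $\gamma$ compatible with $x$ is $F(x)$. By Lemma \ref{lem:smooth}, the function $(z,u)\mapsto\langle u,\pi_\gamma(z)\rangle$ on $\scrX_\gamma\times N^*$ is a non degenerate generating family at $((F(x),x'),x'')$. Thus $\Lambda_\gamma$ is a smooth Lagrangian near $x$. Let $f$ be a function vanishing at $x'$ such that the graph of $df$ meets $\Lambda_\gamma$ transversally at $x$. Then $(F(x),x')$ is the only critical point of $f\circ\pi_\gamma$ over $x'$, and it is non degenerate. Vanishing cycles commute with proper direct images, so the vanishing cycles of $\calL_\gamma$ along $f$ have a one dimensional stalk at $x'$. By \eqref{SS}, for each $\scrP$ occurring in $\calL_\gamma$, the dimension of the corresponding stalk is the multiplicity of the closure of $\Lambda_\gamma^\circ$ in the characteristic cycle of $\scrP$. The lemma follows. The shift is zero because $\calL_\gamma$ is self dual.
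\end{proof}

\subsection{Subdivision of the edges}\label{sec:subdiv}

We first recall the results of \cite[\S\S6, 12]{L91} and \cite[thm.~5.3.2, 6.2.2]{KS97} that we need. Consider a finite quiver without loops. A monomial in the divided powers of the Chevalley generators is represented by Lusztig's complex, i.e., by the direct image of the constant perverse sheaf on the variety of representations with a stable flag of the given type. An element $b$ of the canonical basis labels a simple perverse sheaf $\scrP_b$ occurring in these complexes, and an irreducible component $Z_b$ of the variety of nilpotent modules over the preprojective algebra. Let $S_c$ be the simple module at the vertex $c$. For a module $z$, let $\rad_cz$ be the kernel of its largest quotient of the form $S_c^m$.
\begin{enumerate}[label=$\mathrm{(K\arabic*)}$,leftmargin=11mm]
\item We have $Z_b\subset\Sing(\scrP_b)$.
\item Given $b$ and $c$, there is $b'$ such that $\rad_c$ takes a general point of $Z_b$ to a general point of $Z_{b'}$, and $\scrP_b$ occurs in the complex induced from $\scrP_{b'}$ on the subrepresentation and from $S_c^m$ on the quotient. In particular, each point of the support of $\scrP_b$ has a subrepresentation in the support of $\scrP_{b'}$.
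\item The same holds with subobjects and quotients exchanged. In particular, if a general point of $Z_b$ contains $S_c$, then so does each point of the support of $\scrP_b$.
\end{enumerate}

We discard the vertices of $\dQ$ with $V_a=0$, and we fix an integer $\ell>\max_a\dim V_a$. Let $\widetilde Q$ be the quiver obtained by replacing each arrow $h:a\to b$ of $\dE$ by the chain
$$a=h_0\to h_1\to\cdots\to h_\ell\longrightarrow\bar h_\ell\leftarrow\cdots\leftarrow\bar h_1\leftarrow\bar h_0=b.$$
It is simply laced, and $\infty$ is now an ordinary vertex. For each $h:a\to b$ in $H$, we call $h_0\to\cdots\to h_\ell$ a \emph{tail}, and we put the space $V_a$ at all its vertices. Let $\widetilde N$ be the representation space, and $\widetilde N^\circ$ the open set where the arrows of the tails are invertible. Composing the maps along each chain gives an isomorphism $\widetilde N^\circ\cong N\times G'$, where $G'$ is a product of general linear groups.

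\begin{Lemma}\label{lem:word}
For each weight $\gamma$ there is a monomial $\Theta_\gamma$ whose Lusztig complex restricts to $\calL_\gamma\boxtimes\bbC[\dim G']$ on $\widetilde N^\circ$.
\end{Lemma}

\begin{proof}
Let $k_{a,1}<\dots<k_{a,m_a}$ be the jumps of $F_{\gamma,a}$. Let $h:a\to b$ be in $\dE$. Since $\phi_h$ is monotone, there are distinct numbers $u(h,1)<\dots<u(h,m_a)$ and $u(\bar h,1)<\dots<u(\bar h,m_b)$ in $(0,1)$ such that
$$u(\bar h,i')<u(h,i)\iff k_{b,i'}\leqslant\phi_h(k_{a,i}).$$
For each $h\in H$ with source $a$, set $u(h,i)=i$ if $i>m_a$. For $i\leqslant m_a$, consider a letter $(h_j,i)$ at the vertex $h_j$, whose exponent is the size of the jump $k_{a,i}$. We give it the height
$$\hgt(h_j,i)=u(h,i+\ell-j)+j\varepsilon,$$
with $\varepsilon>0$ small. For $j=0$ this is $i+\ell$, which does not depend on $h$, so the letters at the vertex $a$ are well defined. Let $\Theta_\gamma$ be the monomial whose flags have these letters as successive quotients, the lower ones giving the smaller subspaces. Ties are broken arbitrarily.

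We have $\hgt(h_{j+1},i)<\hgt(h_j,i)<\hgt(h_{j+1},i+1)$. So a flag is stable under an arrow of a tail if and only if this arrow takes the $i$th step to the $i$th step for all $i$. Over $\widetilde N^\circ$ the flag is therefore determined by its components at the vertices of $\dQ$, which form a flag $F$ of weight $\gamma$. By the choice of $u$, stability under the arrows $h_\ell\to\bar h_\ell$ means that the point of $N$ lies in $N^F$.
\end{proof}

\begin{Lemma}\label{lem:open}
If the restriction of $\scrP_b$ to $\widetilde N^\circ$ is non zero, then $Z_b$ meets $T^*\widetilde N^\circ$.
\end{Lemma}

\begin{proof}
Let $z$ be a general point of $Z_b$, and fix a tail. We call $h_1,\dots,h_{\ell-1}$ the \emph{inner} vertices. For a submodule $y\subset z$, let $y_j$ be its component at $h_j$. Let $A:y_j\to y_{j+1}$ be the arrows of the tail and $B$ the opposite ones. We have $AB=BA$ at the inner vertices. We must prove that $A$ is injective on $z_0,\dots,z_{\ell-1}$.

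We say that a submodule is \emph{radical} if it is obtained from $z$ by a sequence of operations $\rad_c$. The support of $\scrP_b$ meets $\widetilde N^\circ$. So (K2) and (K3) imply that
\begin{enumerate}[label=$\mathrm{(\arabic*)}$]
\item $\dim y_0\leqslant\dim y_1$ for each radical submodule $y$,
\item $z$ has no submodule $S_c$ with $c$ inner.
\end{enumerate}
Let $y$ be any submodule. Assume that $A$ is injective on $y_{j-1}$, with $0<j<\ell$. If $v\in y_j$ and $Av=0$, then $ABv=BAv=0$, hence $Bv=0$, hence $v=0$ by (2). Therefore
\begin{enumerate}[label=$\mathrm{(\arabic*)}$,start=3]
\item if $A$ is injective on $y_0$, then it is injective on $y_0,\dots,y_{\ell-1}$.
\end{enumerate}

We say that $y$ is \emph{reduced} if $y_j=Ay_{j-1}+By_{j+1}$ for $0<j<\ell$. Using $AB=BA$, we then get $y_1=Ay_0+B^{j-1}y_j$ for all $j\leqslant\ell$ by induction. Any $y$ can be made reduced by applying operations $\rad_c$ with $c$ inner, and this does not change its components at the other vertices. By (3), it is thus enough to prove that $A$ is injective on $y_0$ for each reduced radical submodule $y$.

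We use induction on $\dim y$. If $y\neq0$, then it has a quotient $S_c$ because it is nilpotent, and $c$ is not inner. Let $y'$ be obtained by making $\rad_cy$ reduced. By induction and (3), the map $A$ is injective on $y'_0,\dots,y'_{\ell-1}$. If $c\neq h_0$, then $y_0=y'_0$ and we are done. If $c=h_0$, then $y_\ell=y'_\ell$. On this space we have $A^{\ell-1}B^{\ell-1}=(AB)^{\ell-1}=0$, because $AB$ is nilpotent and $\dim y'_\ell\leqslant\ell-1$. Hence $B^{\ell-1}y_\ell=0$, so $y_1=Ay_0$. By (1), the map $A$ is injective on $y_0$.
\end{proof}

\begin{Proposition}\label{prop:count}\hfill
\begin{enumerate}
\item For each $\scrP\in\Per_\beta$ there is an element $b(\scrP)$ of the canonical basis of $\widetilde Q$ such that, for all $\gamma$, the number $[\calL_\gamma:\scrP]$ is the coefficient of $b(\scrP)$ in $\Theta_\gamma$ at $q=1$.
\item The set $\Per_\beta$ injects into the set of the closed irreducible subsets of $\Lambda$ of dimension $\dim N$.
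\end{enumerate}
\end{Proposition}

\begin{proof}
The non zero restrictions of distinct simple perverse sheaves to an open set are simple and distinct. By Lemma \ref{lem:word}, there is a unique $b=b(\scrP)$ such that $\scrP_b$ restricts to $\scrP\boxtimes\bbC[\dim G']$, and (a) holds. By (K1) and Lemma \ref{lem:open}, the set $Z_b\cap T^*\widetilde N^\circ$ is an irreducible component of $\Sing(\scrP)\times G'$. So it is equal to $Z\times G'$, where $Z$ is a component of $\Sing(\scrP)\subset\Lambda$. The set $Z$ determines $Z_b$, hence $b$, hence $\scrP$.
\end{proof}

\subsection{Classification of the simple modules}

Let $\bfK_\beta$ be the free $\bbZ[q,q^{-1}]$-module with basis $\Per_\beta$, where $q$ acts on complexes by the shift. Let $\bfK_\beta^{\mathrm{un}}$ be the span of the sheaves which occur in some $\calL_\gamma$ with $\gamma$ unsteady. By \eqref{mult}, the specialization of $\bfK_\beta/\bfK_\beta^{\mathrm{un}}$ at $q=1$ is dual to the Grothendieck group of the category $\scrT_\beta$-nil of nilpotent $\scrT_\beta$-modules, and
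\begin{equation}\label{pairing}
\langle[M],[\calL_\gamma]\rangle=\dim M_\gamma.
\end{equation}

\begin{Theorem}\label{thm:simple}\hfill
\begin{enumerate}
\item The simple nilpotent $\scrT_\beta$-modules are the modules $L(\gamma)=L(\scrP_\gamma)$ with $\frakL_\gamma\neq\emptyset$. We have $\dim L(\gamma)_\gamma=1$, and all weights of $L(\gamma)$ are $\leqslant\gamma$.
\item The number $\dim L(\gamma)_\eta$ is the value on $\Theta_\eta$ of the dual canonical basis element $b(\scrP_\gamma)^*$ at $q=1$.
\item The variety $\frakL_\beta$ is Lagrangian, and its irreducible components are the closures of the non empty sets $\frakL_\gamma$. The characteristic cycle gives an isomorphism $K(\scrT_\beta\text{-}\mathrm{nil})^\vee\cong H_{\mathrm{top}}(\frakL_\beta)$.
\item The classes $[\calL_\gamma]$ span $\bfK_\beta$, and those with $\gamma$ unsteady span $\bfK_\beta^{\mathrm{un}}$.
\end{enumerate}
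\end{Theorem}

\begin{proof}
Let $K_0$ be as in Lemma \ref{lem:steady}. Choose $K>K_0$ such that each pair $(P_\gamma,N^\gamma)$ comes from a $K$-bounded tuple. By Lemma \ref{lem:steady}(b), we may also assume that each simple sheaf in $\bfK_\beta^{\mathrm{un}}$ occurs for a weight which is $K$-bounded but not $K_0$-bounded.

First, we label all of $\Per_\beta$. We enlarge $\dQ$ by adding $\beta_a$ arrows $\infty\to a$ for each $a$, with $\phi(k)=(K+k)n_a$. This replaces $N$ by $N\times\Lie G$. For a $K$-bounded flag the new arrows are unconstrained and their opposites vanish. So, if $\gamma$ is $K$-bounded, then $\calL_\gamma$ and $\Lambda_\gamma$ are replaced by their products with the constant perverse sheaf and with the zero section of $\Lie G$. For $x\in\Lambda$ and $g\in G$ the module $(x,g)$ is stable, and $F(x,g)$ is the smallest $K$-bounded flag compatible with $x$. Let $\Lambda_\gamma^K$ be the set of the $x\in\Lambda$ for which this flag has weight $\gamma$. Then $\Lambda_\gamma^K\times G$ is open in the variety $\Lambda_\gamma^\circ$ of the enlarged quiver.

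Set $\mathcal B=\{\gamma\,;\,\Lambda_\gamma^K\neq\emptyset\}$, so that $\Lambda=\bigsqcup_{\gamma\in\mathcal B}\Lambda_\gamma^K$. By Proposition \ref{prop:irr} and Lemma \ref{lem:one}, for $\gamma\in\mathcal B$ the set $\Lambda_\gamma^K$ is irreducible of dimension $\dim N$. Further, it lies in the singular support of a sheaf $\scrP_\gamma^K$ which occurs in $\calL_\gamma$ once and without shift. By \eqref{SS} and \eqref{order}, the weight $\gamma$ is the largest $K$-bounded weight for which $\scrP_\gamma^K$ occurs. Hence the map $\mathcal B\to\Per_\beta$ is injective. In particular $\mathcal B$ is finite, so $\Lambda$ has pure dimension $\dim N$ and has $\sharp\mathcal B$ components. By Proposition \ref{prop:count}(b), the map $\mathcal B\to\Per_\beta$ is a bijection. Moreover
$$[\calL_\gamma]\in[\scrP_\gamma^K]+\sum_{\eta>\gamma}\bbZ[q,q^{-1}]\,[\scrP_\eta^K],\qquad\gamma\in\mathcal B.$$
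If $\scrP_\gamma^K$ lies in $\bfK_\beta^{\mathrm{un}}$, then $\gamma$ is not $K_0$-bounded by the choice of $K$, so it is unsteady. This proves (d).

Now, we prove (a). Assume that $\Lambda_\gamma^\circ\neq\emptyset$. By \eqref{SS} and \eqref{order}, the weights of $L(\scrP_\gamma)$ are $\leqslant\gamma$. So it is a $\scrT_\beta$-module by Lemma \ref{lem:steady}, and $\dim L(\scrP_\gamma)_\gamma=1$ by Lemma \ref{lem:one}.

Conversely, assume that $L(\scrP_\gamma^K)$ is a $\scrT_\beta$-module. Then $\gamma$ is $K_0$-bounded. Let $x\in\Lambda_\gamma^K$, and let $F$ be its smallest $K$-bounded compatible flag. By periodicity, the spaces $F(x)_a^k+F_a^{k-n_a}$ form a flag which is compatible with $x$. This flag is $(K_0+1)$-bounded and is contained in $F$, so it is equal to $F$. By induction on $k$ we get $F=F(x)$. Hence $\Lambda_\gamma^K\subset\Lambda_\gamma^\circ$ and $\scrP_\gamma^K=\scrP_\gamma$.

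Part (b) follows from \eqref{mult} and Proposition \ref{prop:count}(a). The first claim of (c) follows from Proposition \ref{prop:irr} and Lemma \ref{lem:one}. By \eqref{order} and Lemma \ref{lem:steady}(b), the sheaves in $\bfK_\beta^{\mathrm{un}}$ have no stable point in their singular supports. The stable part of the characteristic cycle of $\scrP_\gamma$ is $[\overline{\frakL_\gamma}]$ plus a combination of the $[\overline{\frakL_\eta}]$ with $\eta>\gamma$. This proves (c).
\end{proof}

\section{Coulomb branches with symmetrizers}

\subsection{Definition of the algebras}\label{sec:def}

Let $\bfc=(c_{ij}\,;\,i,j\in I)$ be a generalized Cartan matrix, and let $d_i$ be positive integers such that $b_{ij}=d_ic_{ij}$ is symmetric. Fix $\zeta\in\bbC^\times$ which is not a root of unity. Set $d_\infty=\operatorname{lcm}(d_i\,;\,i\in I)$, and $\zeta_i=\zeta^{d_i}$ for $i\in I\sqcup\{\infty\}$.

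We orient each pair $\{i,j\}$ with $c_{ij}<0$. Let $Q$ be the quiver with $g_{ij}=\gcd(c_{ij},c_{ji})$ arrows $i\to j$ for each oriented pair, and with finitely many \emph{framing arrows} $\infty\to i$. A \emph{parameter} $\rho$ is a family of numbers $m_e\in\bbC^\times$, one for each arrow $e$ of $Q$. For a framing arrow, $m_e^{-1}$ is the usual framing parameter. The other numbers $m_e$ are the \emph{masses}. The \emph{standard masses} of the arrows $i\to j$ are
\begin{equation}\label{standard}
\zeta^{\,b_{ij}+2d_j+2n\operatorname{lcm}(d_i,d_j)},\qquad0\leqslant n<g_{ij}.
\end{equation}
For each arrow $e:i\to j$ of $Q$ we set
$$\Sigma_e=m_e\,\zeta_i^{2\bbN}\zeta_j^{2\bbN}\subset\bbC^\times.$$

Fix $\alpha\in\bbN I$. Let $\bbT$ be a torus with coordinates $w_r$, $r\in J$, where each $r$ has a colour $i_r\in I$ and $\alpha_i$ indices have colour $i$. Set $w_\infty=1$ and $i_\infty=\infty$. Let $\frakS$ be the group of the permutations which preserve the colours, and $\Gamma=\bbC[\bbT]^\frakS$. Let $R$ be the localization of $\bbC[\bbT]$ at the elements $w_r-\zeta_i^{2n}w_s$ with $r\neq s$ of the same colour $i$ and $n\in\bbZ$.

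For $\nu\in\bbZ^J$, extended by $\nu_\infty=0$, let $D_\nu$ be the substitution $w_r\mapsto\zeta_{i_r}^{2\nu_r}w_r$. Set
$$\Eu_\nu=\prod_{r,s}\ \prod_{e:i_r\to i_s}\ \prod_\sigma\,(1-\sigma w_s/w_r),$$
where $\sigma$ runs over the finite set of the numbers $\sigma\notin\Sigma_e$ such that $\sigma\zeta_{i_r}^{2\nu_r}\zeta_{i_s}^{-2\nu_s}\in\Sigma_e$. Since $\Eu_{\nu+\nu'}$ divides $\Eu_\nu\cdot D_\nu(\Eu_{\nu'})$, the sum $\bbD=\bigoplus_\nu R\Eu_\nu D_\nu$ is an algebra of difference operators.

\begin{Definition}\hfill
\begin{enumerate}
\item The Coulomb branch algebra is $\calA_\alpha^\rho=\{X\in\bbD^\frakS\,;\,X(\Gamma)\subset\Gamma\}$.
\item Let $(\delta_r)$ be the basis of $\bbZ^J$. We define $\calU_\alpha^\rho\subset\calA_\alpha^\rho$ to be the subalgebra generated by $\Gamma$ and the operators
\begin{equation}\label{gen}
\sum_{i_r=i}w_r^n\,\Eu_{\pm\delta_r}\prod_{s\neq r,\ i_s=i}(1-w_s/w_r)^{-1}\,D_{\pm\delta_r},\qquad i\in I,\ n\in\bbZ.
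\end{equation}
\end{enumerate}
\end{Definition}

For the standard masses, \eqref{gen} are the operators by which the Drinfeld generators act in \cite[thm.~7.1]{FT19} and \cite[lem.~5.1.1]{VV25}, up to invertible monomials. So we call $\calU_\alpha^\rho$ the truncated shifted affine quantum group. In these references the square roots of the products $\prod_{i_r=i}w_r$ are adjoined. This does not affect the weight modules once a branch is fixed, and we omit them. Descriptions of Coulomb branches like (a) go back to the principal Galois orders of \cite{H20}, see also \cite{Kl26}. The comparison with the geometric definition is made in Remark \ref{rem:BFN}.

\subsection{The localization theorem}

We define the \emph{unfolded quiver} $\dQ$. A vertex $a\in\dI$ is a pair formed by an element $i\in I$ and a coset of $\zeta_i^{2\bbZ}$ in $\bbC^\times$. We choose a base point $o_a$ in this coset, and we set $n_a=d_\infty/d_i$ and $o_\infty=1$. Let $e:i\to j$ be an arrow of $Q$, and let $a$, $b$ be vertices over $i$, $j$. If $o_a/o_b\in m_e\zeta_i^{2\bbZ}\zeta_j^{2\bbZ}$, then $e$ gives an arrow $h:a\to b$ with
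$$\phi_h(k)=\max\{l\,;\,o_a\zeta_i^{2k}/(o_b\zeta_j^{2l})\in\Sigma_e\}.$$
This is a weighted quiver. We identify $(a,k)\in\dI\times\bbZ$ with $(i,o_a\zeta_i^{2k})\in I\times\bbC^\times$. The maximal ideals $\mathfrak m_\gamma$ of $\Gamma$ are then labelled by the weights $\gamma$ of \S\ref{sec:weighted}, for all $\beta\in\bbN\dI$ lying over $\alpha$.

\begin{Definition}
Let $\scrO_\alpha^\rho$ be the category of the finitely generated $\calA_\alpha^\rho$-modules $M$ which are the sum of the generalized eigenspaces $M_\gamma$ of $\Gamma$, and such that $\sum_r\gamma_r$ is bounded above on $\{\gamma\,;\,M_\gamma\neq0\}$. Let $\scrO_\beta^\rho$ be the subcategory of the modules whose weights have dimension vector $\beta$. Set $\scrO^\rho=\bigoplus_\alpha\scrO_\alpha^\rho$.
\end{Definition}

For finite types and integral parameters, this is the form of the truncated category given in \cite[prop.~4.2.9]{VV25}. The character $\gamma\mapsto\dim M_\gamma$ determines the $q$-character, as in \cite[\S4.4.2]{VV25}.

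\begin{Theorem}\label{thm:loc}\hfill
\begin{enumerate}
\item Let $\widehat\Gamma_\gamma$ be the completion of $\Gamma$ at $\mathfrak m_\gamma$. We have $\widehat\Gamma_\gamma\otimes_\Gamma\calA_\alpha^\rho=\bigoplus_\eta\widehat\scrH(\gamma,\eta)$, where $\eta$ runs over the weights with the same dimension vector as $\gamma$.
\item We have $\scrO^\rho=\bigoplus_\beta\scrO_\beta^\rho$. There is an equivalence $\scrO_\beta^\rho\cong\scrT_\beta\text{-}\mathrm{nil}$ which preserves the characters.
\end{enumerate}
\end{Theorem}

\begin{proof}
We abbreviate $\calA=\calA_\alpha^\rho$. Let $p\in\bbT$ be the point given by the tuple $\gamma$. The coordinates $w_r=p_r\exp(t_r)$ identify the completed local ring at $p$ with $\widehat S$, and $\widehat\Gamma_\gamma$ with $\widehat S_\gamma$. In these coordinates the restriction of $D_\nu$ to $\Gamma$ is $\sigma_{\gamma+\nu}$. Up to units, the denominators of $R$ which vanish at $p$ are the roots, and $\Eu_\nu$ is $\eu(\gamma,\gamma+\nu)$.

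Let $\Xi\subset\bbZ^J$ be finite and $\frakS$-stable. Let $\bbD_\Xi$ and $\calA_\Xi$ consist of the operators supported on $\Xi$. Let $\Gamma_\Xi$ be the image of the map
$$\Gamma\otimes\Gamma\to\bbC[\bbT]^\Xi,\qquad f\otimes g\mapsto(fD_\nu(g))_{\nu\in\Xi}.$$
It is finite over each factor $\Gamma$. Evaluation of operators gives
$$\calA_\Xi=\operatorname{Ker}\Big(\bbD_\Xi^\frakS\to\Hom_\Gamma\big(\Gamma_\Xi,\operatorname{Frac}(\Gamma)/\Gamma\big)\Big)\subset\Hom_\Gamma(\Gamma_\Xi,\Gamma).$$
So $\calA_\Xi$ is finite over $\Gamma_\Xi$, hence over $\Gamma$ on both sides. In other words, $\Gamma$ is a Harish-Chandra subalgebra of $\calA$.

The formation of the kernel above commutes with the flat base change $\Gamma\to\widehat\Gamma_\gamma$. Thus $\widehat\Gamma_\gamma\otimes_\Gamma\calA_\Xi$ is the set of the $\W_\gamma$-invariant operators $\sum_{\nu\in\Xi}X_\nu D_\nu$, with $X_\nu\in\eu(\gamma,\gamma+\nu)\widehat S[\text{roots}^{-1}]$, which take $\Gamma$ into $\widehat\Gamma_\gamma$. The ring $\widehat\Gamma_\gamma\otimes_\Gamma\Gamma_\Xi$ is a product of complete local rings, one for each weight $\eta$ of the form $\gamma+\nu$. Its idempotents cut such an operator into the partial sums over $\gamma+\nu\in\W\eta$. Each of these sums takes $\widehat\Gamma_\eta$ into $\widehat\Gamma_\gamma$, because the map from $\Gamma$ to the local factor extends to $\widehat\Gamma_\eta$. Letting $\Xi$ grow we get (a).

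It follows that $\widehat\scrH(\gamma,\eta)=\lim_n\calA/(\mathfrak m_\gamma^n\calA+\calA\mathfrak m_\eta^n)$, and that the product of $\calA$ induces the composition of operators. By \cite[thm.~17]{DFO94}, the $\calA$-modules on which $\Gamma$ acts locally finitely are the discrete modules over these completions. So (b) follows from Proposition \ref{prop:poly} and Lemma \ref{lem:steady}(c).
\end{proof}

Let $\calA'\subset\calA_\alpha^\rho$ be a subalgebra containing $\Gamma$. Then $\widehat\Gamma_\gamma\otimes_\Gamma\calA'$ is stable under the idempotents used above. So it is a direct sum of submodules $\calA'(\gamma,\eta)\subset\widehat\scrH(\gamma,\eta)$. These are closed under composition: the composition of two components of $X$ and $Y$ is a limit of components of $XgY$, where $g\in\Gamma$ tends to $1$ at the intermediate weight and to $0$ at the finitely many other relevant ones. By faithful flatness we have
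\begin{equation}\label{local}
\calA'=\calA_\alpha^\rho\iff\calA'(\gamma,\eta)=\widehat\scrH(\gamma,\eta)\ \text{ for all }\gamma,\eta.
\end{equation}

\begin{Remark}\label{rem:BFN}
Let $\calA'$ be the convolution algebra in K-theory of the BFN space with symmetrizers, specialized at $\zeta$ and $\rho$. Abelianization embeds it into $\bbD^\frakS$, see \cite[\S\S5, 6]{BFN18} and \cite[\S\S3.2, 5.1]{VV25}. It preserves $\Gamma$, because this embedding factors through the K-theory of the affine Grassmannian. For each $\nu$ and each $f\in\bbC[\bbT]^{\frakS_\nu}$, it contains an operator supported on the convex hull of $\frakS\nu$ whose coefficient at $\nu$ is
$$f\Eu_\nu\prod_{i_r=i_s}\ \prod_{0\leqslant n<\nu_r-\nu_s}(1-\zeta_{i_r}^{-2n}w_s/w_r)^{-1}.$$
At $\gamma$ the denominator is a unit times $\Delta(\gamma,\gamma+\nu)$. So Lemma \ref{lem:lead} and \eqref{local} give $\calA'=\calA_\alpha^\rho$. We do not use this below. In finite types it also follows from Proposition \ref{prop:onto} and \cite[prop.~4.2.2]{VV25}.
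\end{Remark}

\subsection{Surjectivity of the map from the quantum group}\label{sec:onto}

In this subsection the masses are standard. We first explain the meaning of \eqref{star} for the unfolded quiver.

\begin{Lemma}\label{lem:height}\hfill
\begin{enumerate}
\item If \eqref{star} holds, there is a map $\hgt:\dI\times\bbZ\to\bbZ$, strictly increasing in $k$, such that for each $h:a\to b$ in $H$ with $a,b\in\dI$ we have $\hgt(a,k)\neq\hgt(b,l)$ and
$$l\leqslant\phi_h(k)\iff\hgt(b,l)<\hgt(a,k).$$
\item If \eqref{star} fails, there are $m\in\{2,4\}$, distinct vertices $b_n\in\dI$, arrows $h_n:b_{n-1}\to b_n$ in $H$ lying on distinct edges, and integers $k_n$, indexed by $n\in\bbZ/m$, such that $\phi_{h_n}(k_{n-1})=k_n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $i\to j$ be an oriented pair. Write $d_i=\delta u$ and $d_j=\delta v$ with $u,v$ coprime. Then $c_{ij}=-g_{ij}v$ and $c_{ji}=-g_{ij}u$.

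Assume \eqref{star}. Then $g_{ij}=1$, $\min(u,v)=1$ and $b_{ij}+d_i+d_j=\delta$. Choose a point $o$ in each coset of $\zeta^\bbZ$, and give to $(i,o\zeta^y)$ the height $y+d_i$. By \eqref{standard}, two points over $i$ and $j$ lie on adjacent vertices if and only if they are in the same coset and the difference of their heights is in $\delta+2\delta\bbZ$. Their ratio is then in $\Sigma_e$ if and only if this difference is in $\delta+2\delta\bbN$. With \eqref{dual}, this proves (a).

Now, assume that $c_{ij},c_{ji}\leqslant-2$. Let $m_0$ be the mass \eqref{standard} with $n=0$. For $y\in\bbZ$ we write $y_i$ for the point $(i,m_0\zeta^{2\delta y})$ and $y_j$ for the point $(j,\zeta^{2\delta y})$. For the $n$th arrow $i\to j$, the ratio of $y_i$ and $y'_j$ lies in $\Sigma_e$ if and only if $z=y-y'-nuv$ lies in $u\bbN+v\bbN$. Hence $\phi_h$ takes $y_i$ to $y'_j$ if $z\in\{0,u,\dots,(v-1)u\}$, and $\phi_{\bar h}$ takes $y'_j$ to $y_i$ if $z+u\in\{0,v,\dots,(u-1)v\}$. If $g_{ij}\geqslant2$ we take the cycle
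$$(uv-u)_i\to0_j\to(uv-u)_i,$$
using the arrow $n=0$ and the opposite of the arrow $n=1$. If $g_{ij}=1$, then $u,v\geqslant2$ and we take the cycle
$$0_i\to0_j\to(v-u)_i\to(u+v-uv)_j\to0_i.$$
Its vertices are distinct because $u\nmid v$ and $v\nmid u$.
\end{proof}

The next result extends \cite[prop.~4.2.2]{VV25}, see also \cite{We19}. The first half of the proof is a leading term argument in the style of \cite{BLM90}.

\begin{Proposition}\label{prop:onto}
We have $\calU_\alpha^\rho=\calA_\alpha^\rho$ for all $\alpha$ and all framings if and only if \eqref{star} holds.
\end{Proposition}

\begin{proof}
Assume \eqref{star}, and abbreviate $\calU=\calU_\alpha^\rho$. By \eqref{local} and Lemma \ref{lem:lead} it is enough to prove the following claim: for all tuples $\gamma$, $\eta$ and all $f\in\widehat S^{\W_\gamma\cap\W_\eta}$, there is $X\in\calU(\gamma,\eta)$ which is supported on $\{\xi\preceq_\gamma\eta\}$ and satisfies $X_\eta=f\eu(\gamma,\eta)/\Delta(\gamma,\eta)$.

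We use induction on $\sum_r|\eta_r-\gamma_r|$. If this number is $0$ or $1$, then $X$ is given by $\Gamma$ or by the operators \eqref{gen}. Assume that $\eta_r>\gamma_r$ for some $r$. The remaining case is similar, with all inequalities reversed. Choose such an $r$ with $\hgt(a_r,\eta_r)$ maximal, and set $\gamma'=\gamma+\delta_r$. For all $s\in J$ we have
\begin{equation}\label{top}
\hgt(a_s,\gamma_s)\leqslant\hgt(a_r,\gamma'_r)\ \Rightarrow\ \hgt(a_s,\eta_s)\leqslant\hgt(a_r,\eta_r).
\end{equation}
Indeed, this follows from the choice of $r$ if $\eta_s>\gamma_s$, and from $\gamma'_r\leqslant\eta_r$ else.

Let $U$ be the set of the indices $s$ with $(a_s,\gamma_s,\eta_s)=(a_r,\gamma_r,\eta_r)$. By \eqref{top} and Lemma \ref{lem:height}(a), no coordinate line of $N$ both enters and leaves along the sequence $N^\gamma,N^{\gamma'},N^\eta$. For the framing arrows this holds because $\gamma_r<\gamma'_r\leqslant\eta_r$. Using also \eqref{top} for $a_s=a_r$, we get
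$$\eu(\gamma,\gamma')\eu(\gamma',\eta)=\eu(\gamma,\eta),\qquad
\Delta(\gamma,\gamma')\Delta(\gamma',\eta)=\Delta(\gamma,\eta)\prod_{s\in U\setminus\{r\}}(t_r-t_s).$$

Let $X'\in\calU(\gamma,\gamma')$ and $X''\in\calU(\gamma',\eta)$ be given by induction, for some elements $f'$ and $f''$. Let $\xi\preceq_{\gamma'}\eta$. By \eqref{top}, the inequality \eqref{bruhat} for $(a,k,l)=(a_r,\gamma'_r,\eta_r)$ forces $\xi_r\leqslant\eta_r$, and this implies that $\xi\preceq_\gamma\eta$. So $X'X''$ has the required support. Further, we have
$$(X'X'')_\eta=\sum_s(rs)\big(X'_{\gamma'}\,X''_{(rs)\eta}\big),$$
where $s$ runs over the indices with $(a_s,\gamma_s)=(a_r,\gamma_r)$. If $s\notin U$, then $\eta_s<\eta_r$ by \eqref{top}. So $\|(rs)\eta-\gamma'\|>\|\eta-\gamma'\|$, and the term vanishes. Therefore
$$(X'X'')_\eta=\frac{\eu(\gamma,\eta)}{\Delta(\gamma,\eta)}\sum_{s\in U}(rs)\Big(f'f''\prod_{s'\in U\setminus\{r\}}(t_r-t_{s'})^{-1}\Big).$$
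We may take for $f'$ any power of $t_r$. So the products $f'f''$ span the invariants of the stabilizer of $r$ in $\W_{\gamma'}\cap\W_\eta$. This space contains $t_r^{\sharp U-1}f$, for which the sum above equals $f$. The claim follows.

Now, assume that \eqref{star} fails, and take no framing. Let $\gamma$ be the weight formed by the points $(b_n,k_n)$ of Lemma \ref{lem:height}(b), and let $\nu_r=n_{a_r}$. Then $D_\nu\in\calA_\alpha^\rho$ and $N^{\gamma+\nu}=N^\gamma$. There are no roots, because the $b_n$ are distinct. Near $\gamma$, the coefficient of $D_\nu$ in an element of $\calU$ is thus an $\widehat S$-linear combination of products $\prod_t\eu(\gamma^t,\gamma^{t+1})$, where $(\gamma^t)$ goes from $\gamma$ to $\gamma+\nu$ by steps $\pm\delta_r$. If such a product is a unit, then the spaces $N^{\gamma^t}$ decrease, so they are all equal. Then each $\gamma^t$ satisfies $\gamma_n^t\leqslant\phi_{h_n}(\gamma^t_{n-1})$ for all $n$. This fails at the first step where a coordinate exceeds its initial value, because $\phi_{h_n}(k_{n-1})=k_n$. So the coefficient vanishes at $\gamma$, and $D_\nu\notin\calU$.
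\end{proof}

\section{Decategorification}

\subsection{The action of the unfolded Lie algebra}

Let $\rho$ be arbitrary. A steady weight is supported on the connected component of $\infty$. So, from now on, we replace $\dQ$ by this component. It is finite if the masses are standard. Let $\dg$ be the derived Kac--Moody algebra of the graph $\dQ\setminus\{\infty\}$, with Chevalley generators $e_a,f_a,h_a$ for $a\in\dI$.

Let $\gamma\pm(a,k)$ be the weight obtained by adding or removing one point $(a,k)$. Let $\gamma_{a,k}$ be the multiplicity of this point in $\gamma$. We set
$$c_{a,k}(\gamma)=\sharp\{(r,h)\,;\,r\in J\sqcup\{\infty\},\ h:a_r\to a\text{ in }H,\ k\leqslant\phi_h(\gamma_r)\}-2\sum_{l>k}\gamma_{a,l}-\gamma_{a,k}+1.$$
By Theorem \ref{thm:simple}(a), an element of $K(\scrO^\rho)$ is determined by its character $\chi$.

\begin{Theorem}\label{thm:action}
There is an integrable representation of $\dg$ in $K(\scrO^\rho)$ such that $h_a$ acts on $K(\scrO_\beta^\rho)$ by the scalar $\sum_{h:b\to a\text{ in }H}\dim V_b-2\beta_a$, and
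$$(e_a\chi)(\gamma)=\chi\big(\gamma+(a,k)\big)\ \text{ for }k\ll0,\qquad
(f_a\chi)(\gamma)=\sum_{k\,;\,\gamma_{a,k}>0}c_{a,k}(\gamma)\,\chi\big(\gamma-(a,k)\big).$$
\end{Theorem}

\begin{proof}
We construct the transposed operators on $K(\scrO^\rho)^\vee$, with $e_a$ and $f_a$ exchanged. This is also the $\dg$-module structure that we use on the dual. Set $\bfK=\bigoplus_\beta\bfK_\beta$ and $\bfK^{\mathrm{un}}=\bigoplus_\beta\bfK^{\mathrm{un}}_\beta$.

Lusztig's induction with $S_a$ as a subrepresentation takes $\calL_\gamma$ to $\calL_{\gamma+(a,k)}$ for $k\ll0$. So it gives an operator $f_a$ on $\bfK$.

Next, let $\bbC^\times$ act with weight $1$ on a line of $V_a$ and trivially on a graded complement. The fixed locus in $\scrX_\gamma$ is the disjoint union of the varieties $\scrX_{\gamma-(a,k)}$ with $\gamma_{a,k}>0$. Along the $k$th one, the numbers of normal weights equal to $1$ and to $-1$ are
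\begin{align*}
n_+&=\sum_{l<k}\gamma_{a,l}+\sharp\{(r,h)\,;\,h:a_r\to a\text{ in }\dE,\ k\leqslant\phi_h(\gamma_r)\},\\
n_-&=\sum_{l>k}\gamma_{a,l}+\sharp\{(r,h)\,;\,h:a\to a_r\text{ in }\dE,\ \gamma_r\leqslant\phi_h(k)\}.
\end{align*}
By \eqref{dual} we have $n_+-n_-=c_{a,k}(\gamma)+c$, where $c=\beta_a-1-\sum_{h:a\to b\text{ in }\dE}\dim V_b$ depends only on $\beta$ and $a$. Consider the restriction to the attracting subspace of $N$, or to the repelling one, followed by the direct image with compact supports to the fixed subspace. The inverse image of this subspace in $\scrX_\gamma$ is a union of affine bundles of rank $n_+$, or $n_-$, over the fixed components. As in \cite[\S9.2]{L93}, these two functors give operators $r^\pm$ on $\bfK$ such that
$$r^\pm[\calL_\gamma]=\sum_kq^{\pm(c_{a,k}(\gamma)+c)}\,[\calL_{\gamma-(a,k)}].$$
The operator $e_a=(q^{-c}r^+-q^cr^-)/(q-q^{-1})$ preserves $\bfK$, by Theorem \ref{thm:simple}(d). At $q=1$ we have
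\begin{equation}\label{e}
e_a[\calL_\gamma]=\sum_{k\,;\,\gamma_{a,k}>0}c_{a,k}(\gamma)\,[\calL_{\gamma-(a,k)}].
\end{equation}
Adding a point $(b,l)$ with $l\ll0$ does not change the numbers $c_{a,k}$ at the old points. If $b=a$, the number at the new point is the scalar $h_a$ of the statement. Hence $[e_a,f_b]=\delta_{ab}h_a$. The commutation relations with the $h_a$ are clear.

Let $\gamma$ be unsteady, and let $U$ be the set of the indices which cannot be reached. Adding a very low point gives an unsteady weight. So does removing a point, unless $U$ consists of this point $(a,k)$ alone. In the latter case no other index dominates it, hence $c_{a,k}(\gamma)=0$. By Theorem \ref{thm:simple}(d), the operators preserve $\bfK^{\mathrm{un}}$. So they descend to $K(\scrO^\rho)^\vee$.

A stable module satisfies $\beta_a\leqslant\sum_{h:b\to a\text{ in }H}\dim V_b$. By Theorem \ref{thm:simple}(a), the space $\bigoplus_nK(\scrO^\rho_{\beta+n\delta_a})^\vee$ is thus a finite dimensional $\mathfrak{sl}_2$-module for each $\beta$. This gives the integrability. For $b\neq a$, the operator $f_b$ is a highest weight vector in the space of linear maps between two such modules, and $e_b$ is a lowest weight vector. This gives the Serre relations. Finally, the formulas of the theorem follow from \eqref{pairing}.
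\end{proof}

If $\dQ$ is finite, this representation is a direct sum of irreducible highest weight modules. It is then determined by its character, i.e., by the numbers of irreducible components of the varieties $\frakL_\beta$.

\subsection{Comparison with tensor products}

Assume that the masses are standard. Let $\mathsf L(\omega_a)$ be the fundamental $\dg$-module at $a$, with highest vector $u_a$. Set
$$\mathsf L^\rho=\bigotimes_{h:\infty\to a}\mathsf L(\omega_a).$$

If \eqref{star} holds, we order $\dI\times\bbZ$ by decreasing height, breaking ties arbitrarily. We place each arrow $h:\infty\to a$ just before the point $(a,\phi_h(0))$, and we order the tensor factors accordingly. Let $(b_1,k_1),(b_2,k_2),\dots$ be the points which come after the first framing arrow, and let $l_j$ be the number of arrows placed just before $(b_j,k_j)$. We define
$$\mathsf D_0=\bbC,\qquad\mathsf D_j=\sum_{m\geqslant0}f_{b_j}^m\big(\mathsf D_{j-1}\otimes u_{b_j}^{\otimes l_j}\big).$$
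These are generalized Demazure modules in the sense of \cite{LLM02}. For $j$ large they form an increasing sequence of subspaces of $\mathsf L^\rho$.

\begin{Theorem}\label{thm:sharp}\hfill
\begin{enumerate}
\item If \eqref{star} holds, then $\calU_\alpha^\rho=\calA_\alpha^\rho$, and there is a $\dg$-module isomorphism $K(\scrO^\rho)^\vee\cong\bigcup_{j\gg0}\mathsf D_j\subset\mathsf L^\rho$. It takes the basis dual to the simple objects into the canonical basis.
\item If \eqref{star} fails, then $\calU_\alpha^\rho\neq\calA_\alpha^\rho$ for some $\alpha$ and some framing. Further, there is a framing with a single arrow for which $K(\scrO^\rho)^\vee$ does not embed into $\mathsf L^\rho$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The claims on $\calU_\alpha^\rho$ are Proposition \ref{prop:onto}.

For (a) we use the following result of Webster, which holds for any finite quiver without loops, see \cite[thm.~B]{W17}, \cite{W15}, \cite[\S4]{W19} and the account in \cite[\S2.1.4]{VV25}. A \emph{word} is a sequence made of the framing arrows, in their given order, and of letters $a^{(m)}$. It defines a complex on $N$, by means of the stable flags whose successive quotients from the top are given by the letters, and such that each framing arrow takes values in the step formed by the letters after it. Consider the span, at $q=1$, of the simple perverse sheaves occurring in these complexes, modulo those which occur for a word beginning with a letter. This space is $\mathsf L^\rho$, and the remaining sheaves form its canonical basis. The class of a word is obtained by reading it from the beginning, tensoring with $u_a$ for each arrow $\infty\to a$ and applying $f_a^m/m!$ for each letter $a^{(m)}$.

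By Lemma \ref{lem:height}(a), the complex $\calL_\gamma$ is the complex of the word with a letter $a^{(\gamma_{a,k})}$ at each point $(a,k)$. By Lemma \ref{lem:steady}(b), each sheaf in $\bfK^{\mathrm{un}}$ occurs for a word beginning with a letter. Conversely, the singular support of the complex of such a word consists of modules with a proper submodule containing $v_\infty$, as in \eqref{SS}. So no $\scrP_\gamma$ occurs in it. By Theorem \ref{thm:simple}(a), we get an injection $K(\scrO^\rho)^\vee\to\mathsf L^\rho$ which takes the classes $[\scrP_\gamma]$ into the canonical basis. By Theorem \ref{thm:simple}(d), its image is spanned by the classes of the words of the weights $\gamma$, so it is $\bigcup_{j\gg0}\mathsf D_j$. It clearly commutes with $f_a$. It commutes with $e_a$ by \eqref{e} and the identity $[e_a,f_a^{(m)}]=f_a^{(m-1)}(h_a-m+1)$.

For (b), consider the cycle of Lemma \ref{lem:height}(b). Take a single framing arrow $h:\infty\to b_0$ with $\phi_h(0)=k_0$, and let $\beta=\sum_n\delta_{b_n}$. Let $x$ be the point such that $x_h$ and the $x_{h_n}$ are equal to $1$ and all other arrows are zero. It is a module, because no edge is used in both directions. It is stable, and it is compatible with the flag with jumps $k_n$. So it lies in $\frakL_\beta$, and it is not nilpotent.

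Each nilpotent stable module $y$ also lies in $\frakL_\beta$. Indeed, the long paths and the non trivial cycles at $\infty$ act by zero, so $F(y)$ is a flag. By \cite[thm.~10.2]{N98}, see also \cite{S02}, these modules form a closed Lagrangian in $\frakM_\beta$ whose number of components is the multiplicity of the weight $\omega_{b_0}-\beta$ in $\mathsf L(\omega_{b_0})$. By Theorem \ref{thm:simple}(c), the dimension of $K(\scrO_\beta^\rho)$ is strictly larger. Hence the copy of $\mathsf L(\omega_{b_0})$ generated by $K(\scrO_0^\rho)^\vee$ is a proper submodule of $K(\scrO^\rho)^\vee$, while $\mathsf L^\rho$ is irreducible.
\end{proof}

\subsection{Example: the type $A_1^{(1)}$}

Let $c_{01}=c_{10}=-2$ and $d_0=d_1=1$. Take the standard masses $1$ and $\zeta^2$, and one framing arrow $\infty\to0$ with parameter $1$. Then $\dg$ is of type $A_1^{(1)}$, and $\bigsqcup_\beta\frakM_\beta$ is the variety of the $\bbZ/2$-graded ideals of finite codimension in $\bbC[x,y]$, where $x$ and $y$ are odd. The arrows which make up $x$ lower the level by $1$, and those which make up $y$ preserve it. So $\frakL_\beta$ consists of the ideals which contain a power of $x$. On the quotient ring $V$ the flag of paths is the filtration by the subspaces $x^kV$.

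The spaces $x^kV/x^{k+1}V$ are cyclic $\bbC[y]$-modules. Their dimensions form a partition, which is equivalent to the weight of the flag, and each partition is given by a monomial ideal. Therefore the simple objects of $\scrO^\rho$ are labelled by all partitions, and $K(\scrO^\rho)$ is the Fock space. For $\beta=(1,1)$ there are two simple objects, whereas the corresponding weight space of $\mathsf L(\omega_0)$ has dimension one.

\end{document}
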